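\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\ta}{\tilde a}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title[Damping vanishing along a ray]{The critical exponent for the wave equation with space-dependent damping vanishing along a ray}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $\pa_t^2u-\Delta u+a(x)\pa_tu=|u|^p$, where $a(x)=|x|^{-\alpha}g(x/|x|)$ for large $|x|$ and $0\le\alpha<1$. If $g$ is a positive constant, linear waves are known to be diffusive and the critical exponent is of Fujita type. We show that one zero of $g$ changes both facts. Suppose that $g\ge0$ has finitely many zeros, each of order $k$, and that $\delta=1-2(1-\alpha)/k>0$. Then in three dimensions the critical exponent is $1+\sqrt{1+\delta}$, which lies strictly between the Glassey and Strauss exponents. We also determine the exponents of the lifespan and of the linear energy decay. The blow-up result, including the critical case, holds in every dimension $N\ge2$.
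\end{abstract}

\keywords{wave equation, space-dependent damping, critical exponent, diffusion phenomenon, resolvent estimate}
\subjclass[2020]{35L71; 35B33; 35B40; 35B44}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem and backgrounds}
Let $N\ge2$. This paper deals with the Cauchy problem
\begin{equation}\label{NL}
\begin{cases}
\pa_t^2u-\Delta u+a(x)\pa_tu=|u|^p,& t>0,\ x\in\R^N,\\
u(0,x)=\ep u_0(x),\quad \pa_tu(0,x)=\ep u_1(x),& x\in\R^N,
\end{cases}
\end{equation}
and with its linear part
\begin{equation}\label{LIN}
\pa_t^2u-\Delta u+a(x)\pa_tu=0,\qquad (u,\pa_tu)|_{t=0}=(u_0,u_1).
\end{equation}
Here $a\ge0$, $p>1$ and $\ep>0$. The data are real, smooth and supported in $\{|x|\le\varrho\}$. The \emph{critical exponent} is the value of $p$ that separates small data global existence from blow-up.

For a damping that behaves like $a_0|x|^{-\alpha}$ with $a_0>0$, three regimes are distinguished.
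\begin{itemize}
\item (scattering) If $\alpha>1$, the energy does not decay in general \cite{Mo}. One expects the critical exponent of the undamped equation \cite{John,GLS,YZ}. This is the Strauss exponent $p_S(N)$, the positive root of $(N-1)p^2-(N+1)p-2=0$. Blow-up is treated in \cite{LT,LLTW,ITW}. Adamson, Metcalfe and Wang \cite{AMW1} recently proved global existence for $p>p_S(3)=1+\sqrt2$ when $N=3$.
\item (critical) If $\alpha=1$, the decay rate and the critical exponent depend on $a_0$; see \cite{ITY13,IS,So,AMW2}.
\item (effective) If $0\le\alpha<1$, the energy is $O(t^{-1-\frac{N-\alpha}{2-\alpha}+\eta})$ for every $\eta>0$ \cite{TY}. The solution of \eqref{LIN} approaches a solution of $a\pa_tV_0=\Delta V_0$, which is called the diffusion phenomenon \cite{Wa}. Sobajima and Wakasugi \cite{SW} refined this to a higher order expansion in parabolic profiles. Ikehata, Todorova and Yordanov \cite{ITY09} proved that the critical exponent is the Fujita-type exponent $1+\frac2{N-\alpha}$.
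\end{itemize}

In the effective case all these results need a positive lower bound for $|x|^\alpha a(x)$ in every direction. It is natural to ask whether the parabolic description survives if this bound fails in one direction only, and what replaces it otherwise. Almost every ray is then still infinitely damped, and the undamped set has measure zero.

Related degeneracies have been studied in other settings. L\'eautaud and Lerner \cite{LL} found the sharp decay rate on compact product manifolds when the damping vanishes to finite order on a geodesic. Nishii, Sunagawa and Terashita \cite{NST} obtained decay estimates that depend on a vanishing order for cubic nonlinear dissipation in the plane. We are not aware of an earlier determination of the critical exponent of \eqref{NL} for a damping of this kind.

We show that the parabolic description breaks down, and that the critical exponent is a new number which depends on the order of vanishing.

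\subsection{Main results}
Write $x=r\omega$ with $r=|x|$. For $0\le\alpha<1$ and $k>2(1-\alpha)$, put
\begin{equation}\label{bd}
\beta=\frac{1-\alpha}{k},\qquad \delta=1-2\beta\in(0,1).
\end{equation}
Our main assumption is the following.
\begin{itemize}
\item[(A)] $N=3$, $0\le a\in C^\infty(\R^3)$, and $a(r\omega)=r^{-\alpha}g(\omega)$ for $r\ge1$. There is a finite nonempty set $Z\subset S^2$ such that $g(\omega)\sim\dist(\omega,Z)^k$ on $S^2$.
\end{itemize}
Then $k$ is an even integer, and $k>2(1-\alpha)$ excludes only $(\alpha,k)=(0,2)$. An example is $g=(1-\omega_1)^{k/2}$.

A \emph{weak solution} of \eqref{NL} on $[0,T]$ is a function $u\in L^p((0,T)\times\R^N)$ that vanishes for $r>t+\varrho$ and satisfies
\begin{equation}\label{weak}
\iint u(\pa_t^2-\Delta-a\pa_t)\Psi=\iint|u|^p\Psi+\ep\int\big((u_1+au_0)\Psi-u_0\pa_t\Psi\big)\big|_{t=0}
\end{equation}
for all smooth $\Psi$ vanishing near $t=T$. Let $T_\ep$ be the supremum of all $T$ for which such a solution exists. We call the data \emph{positive} if $u_0,u_1\ge0$ and $u_0+u_1\not\equiv0$.

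\begin{theorem}\label{thm:main}
Assume \textup{(A)}, and let
\[
p_c=1+\sqrt{1+\delta}=1+\sqrt{2-\frac{2(1-\alpha)}{k}}.
\]
\begin{itemize}
\item[(i)] If $p>p_c$ and $\ep$ is small enough, then \eqref{NL} has a unique global solution $u\in\bigcap_{j=0}^2C^j([0,\infty);H^{2-j}(\R^3))$.
\item[(ii)] If $1<p\le p_c$ and the data are positive, then $T_\ep<\infty$ for every $\ep>0$.
\item[(iii)] If $2<p<p_c$ and the data are positive, then
\[
\lim_{\ep\to0}\frac{\log T_\ep}{\log(1/\ep)}=\frac{p(p-1)}{\delta+2p-p^2}.
\]
\end{itemize}
\end{theorem}

For nondegenerate zeros $(k=2)$ we get $p_c=1+\sqrt{1+\alpha}$. In all cases
\[
1+\frac{2}{3-\alpha}<2<p_c<1+\sqrt2 .
\]
As $\delta$ runs from $0$ to $1$, $p_c$ moves from the Glassey exponent $1+\frac2{N-1}=2$ to the Strauss exponent.

For blow-up we need much less than (A), and $k$ may be any real number larger than $2(1-\alpha)$.
\begin{itemize}
\item[(B)] $N\ge2$, and $a\ge0$ is smooth and bounded. There is $\omega_0\in S^{N-1}$ such that $a(r\omega)\le Cr^{-\alpha}|\omega-\omega_0|^k$ for $r\ge1$.
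\end{itemize}

\begin{theorem}\label{thm:bu}
Assume \textup{(B)}, let the data be positive, and suppose that $p>1$ satisfies
\[
\gamma:=\delta+\frac{N+1}{2}p-\frac{N-1}{2}p^2\ge0 .
\]
Then $T_\ep<\infty$ for every $\ep>0$. If $\gamma>0$, then for every $\eta>0$ we have $T_\ep\le\ep^{-p(p-1)/\gamma-\eta}$ for all small $\ep$.
\end{theorem}

The last theorem concerns the energy $E(t)=\frac12\|(\pa_tu,\nabla u)(t)\|_{L^2}^2$ of the solution of \eqref{LIN}.

\begin{theorem}\label{thm:lin}
\textup{(i)} Under \textup{(B)}, for positive data, $E(t)\ge ct^{-(N-1)\beta}$ for large $t$.

\noindent
\textup{(ii)} Under \textup{(A)}, $E(t)\le C_\eta(1+t)^{-2\beta+\eta}$ for every $\eta>0$.
\end{theorem}

\begin{remark}\label{rem:diff}
Under \textup{(A)} the energy of a solution with positive data thus decays like $t^{-2(1-\alpha)/k+o(1)}$, more slowly than $t^{-1}$. We shall also see that $\int_0^\infty\|\nabla u\|_{L^2}^2\,dt=\infty$. This integral is finite for every energy solution of $a\pa_tV_0=\Delta V_0$ with data in $L^2(a\,dx)$. Hence the diffusion phenomenon fails in the energy norm, and there is no parabolic expansion of the type proved in \cite{SW}.
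\end{remark}

\begin{remark}
We prove global existence only for $N=3$. Whether the exponent in Theorem \ref{thm:bu} is sharp for $N\ne3$ is left open. So are the borderline case $\delta=0$ and the case of zeros of different orders.
\end{remark}

\subsection{A rough description of the strategy}
This subsection is heuristic. An outgoing wave is attenuated by the factor $\exp(-\frac12\int_0^ra(\rho\omega)\,d\rho)$. It therefore survives in a channel of angular width $r^{-\beta}$ around each undamped ray. A wave of frequency $\lambda$ stays in a channel of radius $R^{1-\beta}$ over a distance $R$ only if $\lambda\gtrsim R^{-\delta}$. Lower frequencies are diffracted into the damped region.

Now let $N=3$. A source $|u|^p\approx R^{-p}$ in the channel at distance $R$ produces a wave with $ru\approx R^{2-p}$. By the above, this wave lasts for a time $R^\delta$, rather than $R$ as in the undamped case. Its $L^p$ norm in time is $R^{2-p+\delta/p}$, and the exponent is negative exactly when $p>p_c$.

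For global existence we use $L^p$ norms in time together with angular regularity, in the spirit of \cite{HMSSZ}. The Hausdorff--Young inequality reduces the problem to a resolvent estimate. The main difficulty is that the rotations $\Omega$ do not commute with the equation. A direct estimate of the commutator loses a power of $r$, and with it the sharp exponent. We use instead a truncation of the modified field $\Omega+\frac12\Omega b$, where $\pa_rb=a$. This field annihilates the attenuation factor. An identity on the sphere then converts a bound for this field into the sharp decay of $u$.

Some ingredients are known. The outgoing multiplier is that of Dafermos and Rodnianski \cite{DR}. For radial damping, an integrating factor is used in \cite{AMW1,AMW2} to turn $\pa_t$ into the outgoing derivative. Lemma \ref{lem:tube} is an estimate of the type used by Burq and Zworski \cite{BZ}, and the exponent $2/(k+2)$ that it produces is the one in \cite{LL}.

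For blow-up we test the equation against positive solutions of the adjoint problem, following \cite{YZ,ISW,LLTW}. Our test functions are damped plane waves that travel inside the channel. They are constructed by the Feynman--Kac formula with drift; compare \cite{DK}.

\subsection{Construction of the paper}
Section 2 collects multiplier identities and two localization lemmas. Section 3 contains the basic resolvent estimate, and Section 4 adds one angular derivative. Global existence and the upper bound for the energy are proved in Section 5. Section 6 treats blow-up and the lower bound for the energy. Assumption (A) is in force in Sections 2--5.

\subsection{Notations}
We write $f\lesssim g$ for $f\le Cg$, and $f\sim g$ if also $g\lesssim f$. Implicit constants never depend on the spectral parameter $s$, on radii, or on the auxiliary parameters $K$ and $c_0$. In an exponent, $O(\nu)$ is a quantity bounded by $\nu$ times a constant that depends only on $\alpha$ and $k$.

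We put $\jr=1+r$, $\Omega=(\Omega_1,\Omega_2,\Omega_3)=x\times\nabla$ and $S=t\pa_t+x\cdot\nabla$. The ball of radius $R$ about the origin is $B_R$. We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and set $\zeta=1-\chi$. Finally, $\mathcal H^j$ is the space of all $f$ with $\langle x\rangle^lf\in H^j(\R^3)$ for every $l$, where $\langle x\rangle=(1+|x|^2)^{1/2}$.

\section{Preliminaries}

\subsection{The coefficient}
Put $\ta=a+\jr^{-1}$. For $r\ge1$ put
\[
b=\frac{r^{1-\alpha}g(\omega)}{1-\alpha},\qquad\text{so that}\qquad \pa_rb=a=\frac{k\beta b}{r}.
\]
Taylor's formula gives $|\Omega^jg|\lesssim g^{1-j/k}$ for $j=1,2$. Since $r^{1-\alpha}=r^{k\beta}$, we obtain for $r\ge1$
\begin{gather}
|\Omega^jb|\lesssim r^{j\beta}(1+b)\quad(j\le3),\qquad |\Omega b|^2\lesssim r^{2\beta}b^{2-2/k},\label{b}\\
|\nabla^ja|\lesssim r^{-j(1-\beta)}\ta\quad(j\le2),\qquad |\Omega a|^2\lesssim r^{2\beta}a\ta.\label{a}
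\end{gather}
Note that $2(1-\beta)=1+\delta$.

\subsection{Multiplier identities}
For $\re s>0$ we use throughout the notation
\[
\lambda=|s|,\qquad P_s=-\Delta+s^2+sa,\qquad Lu=\pa_ru+r^{-1}u+su,
\]
and $\mathcal D=\pa_r^2+r^{-2}\Delta_{S^2}$. The form $\re(\bar s\int\bar uP_su)$ is coercive on $H^1$, so $P_s:H^{j+2}\to H^j$ is bijective. Conjugation by $\langle\eta x\rangle^l$ is a small perturbation when $\eta$ is small. Hence $P_s:\mathcal H^{j+2}\to\mathcal H^j$ is bijective as well. In particular, all weighted integrals below are finite.

\begin{lemma}\label{lem:id}
Let $u\in\mathcal H^2$ and $F=P_su$. Let $w(r)\ge0$ and $\varphi(x)\ge0$ be smooth on the support of $u$, with derivatives of polynomial growth. Then
\begin{align}
\lambda\int wa|u|^2&\le\int|w'||u||\pa_ru|+\int w|F||u|,\label{I}\\
\int\varphi|\nabla u|^2&\le\int\Big(\lambda^2\varphi+\frac12\Delta\varphi\Big)|u|^2+\int\varphi|F||u|.\label{II}
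\end{align}
If $0\le rw'\le2w$, then
\begin{equation}\label{III}
\int(w'+wa)|Lu|^2\le\frac12\int\mathcal D(wa)|u|^2+\int w|F|(2|Lu|+a|u|).
\end{equation}
If in addition $w\le1$, $w'>0$, and $a\le C_0\lambda$ on the support of $u$, then
\begin{equation}\label{IV}
\lambda\int w'|u|^2\le C(C_0)\int\Big(\frac{|\mathcal D(wa)|}{\lambda}|u|^2+\frac{|F|^2}{\lambda(w'+a)}+|F||u|\Big).
\end{equation}
This holds for every smooth coefficient $a\ge0$ that is bounded together with its derivatives.
\end{lemma}

\begin{proof}
By density we may take $u\in C_0^\infty$. Multiplying the equation by $w\bar s\bar u/\lambda$, we get
\begin{equation}\label{flux}
\int w\Big(\lambda a|u|^2+\frac{\re s}{\lambda}(|\nabla u|^2+\lambda^2|u|^2)\Big)=\re\frac{\bar s}{\lambda}\int(wF-w'\pa_ru)\bar u .
\end{equation}
This gives \eqref{I}. Multiplying by $\varphi\bar u$ and using $\re(s^2+sa)\ge-\lambda^2$, we get \eqref{II}.

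For \eqref{III}, put $\psi=ru$ and $\Lambda=\pa_r\psi+s\psi=rLu$. The equation becomes
\[
(s-\pa_r)\Lambda-r^{-2}\Delta_{S^2}\psi+sa\psi=rF .
\]
Multiply by $2w\bar\Lambda$, integrate against $dr\,d\omega$, and take real parts. The first term gives at least $\int w'|\Lambda|^2$. The second gives
\[
\int(2w\re s+2w/r-w')\,r^{-2}|\Omega\psi|^2\ge0 .
\]
The third gives $\int wa(|\Lambda|^2+\lambda^2|\psi|^2-|\pa_r\psi|^2)$. Multiplying instead by $wa\bar\psi$, we obtain at least
\[
\int wa(|\pa_r\psi|^2-\lambda^2|\psi|^2)-\frac12\int\mathcal D(wa)|\psi|^2 .
\]
The sum of the two inequalities is \eqref{III}.

For \eqref{IV}, first take $w=1$ in \eqref{flux}. This shows that the left side of \eqref{flux} is at most $\int|F||u|$ whenever $0\le w\le1$. Also
\[
-\re(\bar s\bar u\pa_ru)=\lambda^2|u|^2+\frac{\re s}{r}|u|^2-\re(\bar s\bar uLu)\ge\frac12(\lambda^2|u|^2-|Lu|^2).
\]
Therefore $\lambda\int w'|u|^2\le\lambda^{-1}\int w'|Lu|^2+4\int|F||u|$. Now apply \eqref{III}, Young's inequality, and $w^2/(w'+wa)\le1/(w'+a)$.
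\end{proof}

A special case of \eqref{II} is
\begin{equation}\label{grad}
\int_{R\le r\le2R}|\nabla u|^2\lesssim\int_{R/2\le r\le4R}\big((\lambda+R^{-1})^2|u|^2+|F||u|\big).
\end{equation}
The same inequality holds with the two shells replaced by $B_{2R}$ and $B_{4R}$.

\subsection{Two localization lemmas}
Write $x=(x_1,x')\in\R\times\R^2$.

\begin{lemma}\label{lem:tube}
For all $s\in\mathbb C$, $\ell>0$ and $v\in H^2(\R^3)$,
\[
\|v\|_{L^2(|x'|<\ell)}\lesssim\ell^2\|(-\Delta+s^2)v\|_{L^2(|x'|<2\ell)}+\|v\|_{L^2(\ell<|x'|<2\ell)} .
\]
\end{lemma}

\begin{proof}
We scale to $\ell=1$ and take the Fourier transform in $x_1$. It then suffices to prove the same inequality in $\R^2$ for $-\Delta+z^2$, uniformly in $z\in\mathbb C$. By continuity we may assume $\re z>0$. Put $\varphi=\chi(|x'|)v$. Then
\[
(-\Delta+z^2)\varphi=f_0+\pa_2f_2+\pa_3f_3,
\]
where the $f_j$ are supported in $\{|x'|\le2\}$ and their $L^2$ norms are bounded by the desired right side.

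If $|z|$ is small, we pair with $\varphi$ and use the Poincar\'e inequality. If $|z|\gtrsim1$, we apply $(-\Delta+z^2)^{-1}$. Its kernel is $(2\pi)^{-1}K_0(z|x'|)=O(|x'|^{-1/2})$, which controls the contribution of $f_0$. After a Fourier transform in the other variable, $\pa_j(-\Delta+z^2)^{-1}$ is convolution in $x_j$ with
\[
-\tfrac12\operatorname{sgn}(x_j)\,e^{-|x_j|\sqrt{\xi^2+z^2}} .
\]
This kernel is bounded by $\frac12$. So the operator is uniformly bounded on $L^2(|x_j|\le2)$, which controls $f_2$ and $f_3$.
\end{proof}

Two radii are attached to the frequency $\lambda$:
\[
r_0=\max\{1,\lambda^{-1/(2-\alpha)}\}\le r_1=\max\{1,\lambda^{-1/\delta}\}.
\]
The operator $P_s$ is close to the Laplacian for $r\ll r_0$. It absorbs all waves for $r_0\ll r\ll r_1$. It transmits waves through the channels for $r\gg r_1$.

\begin{lemma}\label{lem:cut}
Let $R\ge\max\{r_1,2\}$ and $0\le\sigma\le2$. Let $u\in\mathcal H^2$ and $F=P_su$, and put
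\[
\Theta=\zeta(r/R)\chi(a/\lambda),\qquad G=P_s(\Theta u)-\Theta F .
\]
Then
\[
\int r^\sigma\frac{|G|^2}{\lambda\ta}\lesssim\int_{R/2\le r\le4R}\lambda r^{\sigma-1}|u|^2+\int_{r\ge R/2}r^\sigma\big(r^{-2\beta}\lambda a|u|^2+|F||u|\big).
\]
\end{lemma}

\begin{proof}
For $r\ge R/2$ we have $\lambda r^\delta\ge\frac12$, that is, $r^{-(1-\beta)}\le2\lambda r^{-\beta}$. On the set $\Sigma=\{r\ge R/2,\ \lambda/2\le a\le4\lambda\}$ we thus have $\ta\sim\lambda$. By \eqref{a}, we also have $|\nabla^j(a/\lambda)|\lesssim(\lambda r^{-\beta})^j$ there for $j=1,2$.

Take $0\le\psi\in C_0^\infty(\frac12,4)$ with $\psi=1$ on $[1,2]$, and put
\[
\varphi=r^\sigma\big((\lambda R)^{-1}\psi(r/R)+r^{-2\beta}\zeta(2r/R)\psi(a/\lambda)\big).
\]
Since $G=-2\nabla\Theta\cdot\nabla u-u\Delta\Theta$, we get $r^\sigma|G|^2/(\lambda\ta)\lesssim\varphi(|\nabla u|^2+\lambda^2|u|^2)$. Moreover $\varphi\lesssim r^\sigma$, and
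\[
\lambda^2\varphi+|\Delta\varphi|\lesssim\lambda r^{\sigma-1}1_{\{R/2\le r\le4R\}}+r^{\sigma-2\beta}\lambda a1_\Sigma .
\]
The claim follows from \eqref{II}.
\end{proof}

\section{The basic resolvent estimate}

Fix $\nu>0$ with $(2k+2)\nu\le\delta/2$ and $4\nu\le\beta$. Constants may depend on $\nu$. Put $\vartheta=2/(k+2)\le\frac12$ and
\[
\kappa=(\lambda\jr^{2-\alpha})^\vartheta,\qquad \mu=(1+\kappa)\jr^{-2}+\lambda\jr^{-1-\nu},\qquad V=\lambda a+\mu .
\]
Since $2-\alpha=\delta+(k+2)\beta$, we have $\kappa=(\lambda\jr^\delta)^\vartheta\jr^{2\beta}$. If $\lambda\gtrsim1$, then $\mu\sim\lambda\jr^{-1-\nu}$. If $\lambda<1$, then
\begin{equation}\label{mu}
\begin{aligned}
&\mu\sim\jr^{-2}&&(r\lesssim r_0),\\
&\mu\sim\kappa r^{-2}\gtrsim\lambda/r&&(r_0\lesssim r\lesssim r_1),\\
&\mu\lesssim\lambda r^{-1}(r/r_1)^{-\nu}&&(r\ge r_1).
\end{aligned}
\end{equation}
In all cases,
\begin{equation}\label{V}
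\lambda\ta\le\jr^\nu V,\qquad\text{and}\qquad V\lesssim\lambda\ta\quad\text{for }r\ge r_1 .
\end{equation}

\begin{proposition}\label{prop:basic}
If $u\in\mathcal H^2$ and $F=P_su$, then $\int V|u|^2\lesssim\int V^{-1}|F|^2$.
\end{proposition}

\begin{proof}
Put $I=\int\mu|u|^2$ and $Q=\int(|F||u|+V^{-1}|F|^2)$. By \eqref{I} with $w=1$, we have $\lambda\int a|u|^2\le Q$. By Young's inequality it is therefore enough to prove $I\lesssim Q$.

\textbf{Case 1: $\lambda<\lambda_0$, with $\lambda_0$ a small constant.}

\emph{The middle zone.} Let $r_0\le R\le4r_1$, and put $A=\{R\le r\le2R\}$ and $A^*=\{R/4\le r\le8R\}$. The weights $\kappa$ and $\mu$ are essentially constant on $A^*$, and $\lambda/R+R^{-2}\lesssim\mu$ there. For a small $c_0>0$, put $\ell=c_0R\kappa(R)^{-1/2}$, so that $\ell^2\mu\sim c_0^2$.

Let $d(x)$ be the distance from $x$ to the rays through $Z$. The definition of $\kappa$ gives
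\[
\lambda a\sim\mu\,(c_0d/\ell)^k\quad\text{on }A^* .
\]
Hence $\mu\le C(c_0)\lambda a$ where $d\ge\ell$, and $V\sim\mu$ where $d\le2\ell$.

Suppose that one of the rays is the positive $x_1$-axis. Apply Lemma \ref{lem:tube} to $v=\psi(x_1/R)u$, where $\psi\in C_0^\infty(\frac12,3)$ equals $1$ on $[\frac34,2]$. For $|x'|<2\ell$ we have
\[
\mu^{-1}|(-\Delta+s^2)v|^2\lesssim V^{-1}|F|^2+\lambda a|u|^2+\mu^{-1}R^{-2}|\nabla u|^2+\mu|u|^2 .
\]
We estimate the gradient by \eqref{grad} and treat all the rays in the same way. This gives
\[
\int_A\mu|u|^2\lesssim c_0^4\int_{A^*}\mu|u|^2+C(c_0)\int_{A^*}\big(\lambda a|u|^2+V^{-1}|F|^2+|F||u|\big).
\]
Summing over $R=2^jr_0$, we obtain
\begin{equation}\label{mid}
I_0:=\int_{r_0\le r\le4r_1}\mu|u|^2\lesssim c_0^4I+C(c_0)Q .
\end{equation}

\emph{The inner zone.} Apply Hardy's inequality to $\chi(r/r_0)u$, and \eqref{II} with $\varphi=\chi(r/r_0)^2$. We get
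\[
\int_{r\le r_0}\mu|u|^2\lesssim(\lambda r_0)^2\int_{r\le r_0}\mu|u|^2+I_0+Q .
\]
Since $\lambda r_0=\lambda^{(1-\alpha)/(2-\alpha)}$ is small, the left side is $\lesssim I_0+Q$.

\emph{The outer zone.} Let $\Theta$ and $G$ be as in Lemma \ref{lem:cut} with $R=r_1$. Apply \eqref{IV} to $v=\Theta u$ with $w=1-(1+r/r_1)^{-\nu}$. For $r\ge r_1$ we have $w'\sim r^{-1}(r/r_1)^{-\nu}$, so $\mu\lesssim\lambda w'$. By \eqref{a} and $\lambda=r_1^{-\delta}$,
\[
\lambda^{-1}|\mathcal D(wa)|\lesssim\lambda^{-1}r^{-1-\delta}\ta\lesssim r_1^{-2\beta}\lambda(w'+a).
\]
The part containing $w'$ is absorbed by the left side of \eqref{IV} if $\lambda_0$ is small. On the support of $G$ we have $w'+a\gtrsim\ta$ and $\lambda\ta\lesssim\lambda a+\mu1_{\{r\le2r_1\}}$. Lemma \ref{lem:cut} with $\sigma=0$ therefore gives $\int\mu|v|^2\lesssim I_0+Q$. At the points with $r\ge2r_1$ and $\Theta\ne1$, we have $\mu\lesssim\lambda/r\le\lambda^2\le\lambda a$.

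Altogether $I\lesssim I_0+Q$. We conclude by taking $c_0$ small in \eqref{mid}.

\textbf{Case 2: $\lambda\ge\lambda_0$.}
For $K\ge2$ put $a_K=\zeta(r/K)a$. Then
\[
(-\Delta+s^2+sa_K)u=F_K:=F-s(a-a_K)u .
\]
Apply \eqref{IV} to this equation with $w=1-(1+r)^{-\nu}$. We have
\[
\lambda^{-1}|\mathcal D(wa_K)|\lesssim\lambda^{-1}r^{-2}1_{\{r\ge K\}}\lesssim K^{-1+\nu}\lambda w',
\]
so this term is absorbed when $K$ is large. For this fixed $K$ we have $\lambda(w'+a_K)\sim V$. Also
\[
V^{-1}|F_K|^2+|F_K||u|\lesssim V^{-1}|F|^2+|F||u|+\lambda a|u|^2 .
\]
Hence $I\lesssim Q$.
\end{proof}

In the middle zone we can insert any power weight. Put $\bar r=\min\{\max\{r,r_0\},r_1\}$.

\begin{proposition}\label{prop:wt}
For each fixed $\sigma\ge0$ and all $u\in\mathcal H^2$,
\[
\int\bar r^\sigma V|u|^2\lesssim\int\bar r^\sigma V^{-1}|P_su|^2 .
\]
\end{proposition}

\begin{proof}
Let $F=P_su$. For large $K$ put
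\[
h(r)=r_0^{\sigma/2}\exp\Big(\frac\sigma2\int_0^r\zeta\Big(\frac{\rho}{Kr_0}\Big)\chi\Big(\frac{2K\rho}{r_1}\Big)\frac{d\rho}{\rho}\Big).
\]
Then $h^2$ is comparable to $\bar r^\sigma$, with constants that depend on $K$. We also have $|h^{(j)}|\lesssim hr^{-j}$. The derivative $h'$ is supported in $[Kr_0,r_1/K]$. There $\lambda/r+r^{-2}\le o(1)\mu$ as $K\to\infty$, uniformly in $s$. Using \eqref{grad} on dyadic shells, we find
\[
\int V^{-1}|[\Delta,h]u|^2\le o(1)\int h^2(\mu|u|^2+|F||u|).
\]
It remains to apply Proposition \ref{prop:basic} to $hu$ and to take $K$ large.
\end{proof}

\section{The resolvent estimate with an angular derivative}

\subsection{The weights}
We put
\[
W=(\bar r/r_1)^{\delta\vartheta}\le1,\qquad\varpi=\max\{r,r_0\}^\beta\gtrsim\jr^\beta,\qquad|f|_*^2=W\big(|\Omega f|^2+\varpi^2|f|^2\big).
\]
Thus one angular derivative has the same weight as the inverse angular width of the channel.

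\begin{lemma}\label{lem:W}
We have
\[
W\mu\gtrsim\lambda\jr^{-1-\nu},\qquad\frac{W\varpi^2}{\mu}\lesssim\frac{\jr^{2\beta+1+\nu}}{\lambda+\jr^{-\delta}},\qquad\frac{\lambda^2|\Omega a|^2}{V}\lesssim\jr^\nu\varpi^2V .
\]
\end{lemma}

\begin{proof}
Suppose $\lambda\ge1$ or $r\ge r_1$. Then $W=1$, $\varpi\sim\jr^\beta$ and $\lambda\gtrsim\jr^{-\delta}$, and the first two bounds follow from $\mu\ge\lambda\jr^{-1-\nu}$.

Otherwise $\lambda\jr^\delta\lesssim1$, $W\gtrsim(\lambda\jr^\delta)^\vartheta$ and $W\varpi^2\sim1+\kappa$. Since $2\vartheta\le1$,
\[
W\mu\gtrsim(\lambda\jr^\delta)^{2\vartheta}\jr^{-1-\delta}\gtrsim\lambda\jr^{-1}.
\]
Also $W\varpi^2/\mu\lesssim\jr^2=\jr^{2\beta+1+\delta}$.

The last bound follows from \eqref{a} and \eqref{V} for $r\ge1$, and from $V\gtrsim\lambda$ for $r\le1$.
\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{prop:main}
There is $n=n(\alpha,k)$ such that, for $F\in\mathcal H^1$ and $u=P_s^{-1}F$,
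\[
\int\jr^{-n\nu}V|u|_*^2\lesssim\mathcal F:=r_1^{n\nu}\int\jr^{n\nu}V^{-1}|F|_*^2 .
\]
\end{proposition}

\begin{proof}
Let $K$ be large. Put $k_0=2k+2$ and $r_2=Kr_1^{\delta/(\delta-k_0\nu)}$. Then $r_2\le Kr_1^{1+O(\nu)}$, and
\begin{equation}\label{far}
W=1\quad\text{and}\quad\lambda r^\delta\ge r^{k_0\nu}\qquad\text{for }r\ge r_2/2 .
\end{equation}
For $r\le4r_2$ we have $\varpi\le(4r_2/r_1)^\beta\,\bar r^\beta$. Proposition \ref{prop:wt} with the weight $W\bar r^{2\beta}\le W\varpi^2$ therefore gives
\begin{equation}\label{J}
J:=r_2^{3\nu}\int_{r\le4r_2}W\varpi^2V|u|^2\le C_K\mathcal F,
\end{equation}
provided that $n$ is large enough.

Define the modified rotations of $u$ by
\[
y_j=\Omega_ju+\phi_ju,\qquad\phi_j=\tfrac12\chi_1\Omega_jb,\qquad\chi_1=\zeta\Big(\frac{r}{2r_2}\Big)\chi\Big(\frac{b}{r^{k\nu}}\Big).
\]
Let $\Theta$ and $G$ be as in Lemma \ref{lem:cut} with $R=r_2$, and put $v=\Theta u$. On the support of $\chi_1$ we have $a/\lambda\le2r^{-2\beta}<1$ by \eqref{far}. Hence $Lv=Lu$ there.

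With $\sigma=2\beta-\nu$, set
\[
B=\frac1\lambda\int r^{2\beta}\ta|Lv|^2,\qquad Y=\int WV|y|^2,\qquad U=\lambda\int_{r\ge r_2}r^\sigma\ta|u|^2,
\]
and let $\mathcal E=r_2^{-\nu}(U+Y)+C_K\mathcal F$. We shall prove
\begin{equation}\label{loop}
B\lesssim\mathcal E,\qquad Y\lesssim B+\mathcal E,\qquad U\lesssim Y+\mathcal E,
\end{equation}
with implicit constants independent of $K$. We shall use the following consequence of Young's inequality, \eqref{V} and \eqref{J}:
\begin{equation}\label{Fu}
\int_{r\ge r_2/2}r^{2\beta+2\nu}|F||u|\lesssim\mathcal E .
\end{equation}

\textbf{Step 1: the incoming part.}
Apply \eqref{III} to $v$ with $w=r^{2\beta}$. On the support of $v$ we have $w'+wa\sim r^{2\beta}\ta$ and $a\le2\lambda$. By \eqref{a} and \eqref{far}, we also have $|\mathcal D(wa)|\lesssim r^{-2\delta}\ta\le\lambda^2\ta$. Young's inequality then yields
\[
B\lesssim\int r^{2\beta-2\nu}\lambda\ta|v|^2+\int r^{2\beta+2\nu}\frac{|\Theta F+G|^2}{\lambda\ta}.
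\]
The first term is at most $r_2^{-\nu}U$. The contribution of $\Theta F$ is $\lesssim\mathcal F$ by \eqref{V}. By Lemma \ref{lem:cut}, the contribution of $G$ is bounded by a constant times
\[
J+\int_{r\ge r_2/2}r^{2\nu}\lambda a|u|^2+\int_{r\ge r_2/2}r^{2\beta+2\nu}|F||u| .
\]
This is $\lesssim\mathcal E$, since $2\nu\le\sigma-\nu$. Hence $B\lesssim\mathcal E$.

\textbf{Step 2: the modified rotations.}
We have $2\pa_r\phi_j=\tilde\chi\,\Omega_ja$, where
\[
\tilde\chi=\chi_1+\frac{r\pa_r\chi_1}{1-\alpha}.
\]
This function is bounded, and it equals $1$ where $r\ge4r_2$ and $b\le r^{k\nu}$. Therefore
\begin{equation}\label{comm}
P_sy_j=(\Omega_j+\phi_j)F-(1-\tilde\chi)s(\Omega_ja)u-\tilde\chi(\Omega_ja)Lv+e_j,
\end{equation}
where
\[
e_j=\big(r^{-1}\tilde\chi\,\Omega_ja-\Delta\phi_j\big)u-2r^{-2}\Omega\phi_j\cdot\Omega u .
\]
By Proposition \ref{prop:wt}, $Y\lesssim\sum_j\int WV^{-1}|P_sy_j|^2$. By \eqref{b},
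\[
|\phi|\lesssim r^{\beta+k\nu},\qquad|\Omega\phi|\lesssim r^{2\beta+k\nu},\qquad r^{-1}|\tilde\chi\,\Omega a|+|\Delta\phi|\lesssim r^{3\beta-2+k\nu}.
\]
We estimate the four terms of \eqref{comm} in turn.

The first term contributes $\lesssim\mathcal F$.

The second term contributes $\lesssim J$ on $\{r\le4r_2\}$, by Lemma \ref{lem:W}. For $r\ge4r_2$ it is supported in $\{b\ge r^{k\nu}\}$. There \eqref{b} gives
\[
\frac{\lambda^2|\Omega a|^2}{V}\le\lambda a\frac{|\Omega b|^2}{b^2}\lesssim r^{2\beta}b^{-2/k}\lambda a\le r^{\sigma-\nu}\lambda a .
\]
So this part contributes $\lesssim r_2^{-\nu}U$.

The third term contributes $\lesssim B$, since $|\Omega a|^2/V\lesssim\lambda^{-1}r^{2\beta}\ta$ by \eqref{a}.

The last term is supported in $\{r\ge2r_2\}$. Using $\Omega u=y-\phi u$ and \eqref{far}, we get
\[
|e_j|\lesssim r^{-1-\delta+2k\nu}(|y|+r^\beta|u|)\le\lambda r^{-1-2\nu}(|y|+r^\beta|u|).
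\]
Hence $V^{-1}|e_j|^2\lesssim\lambda r^{-1-3\nu}(|y|^2+r^{2\beta}|u|^2)$, which contributes $\lesssim r_2^{-\nu}(Y+U)$.

This proves $Y\lesssim B+\mathcal E$.

\textbf{Step 3: the sharp decay.}
The numerical constants matter in this step. Apply \eqref{I} with $w=\zeta(r/r_2)r^\sigma$. Use
\[
|u||\pa_ru|\le\tfrac12(\lambda|u|^2+\lambda^{-1}|\nabla u|^2),
\]
and then \eqref{II} with $\varphi=w'$. We obtain
\[
\lambda\int wa|u|^2\le\lambda\int w'|u|^2+\frac1{4\lambda}\int|\Delta w'||u|^2+\int\Big(w+\frac{w'}{2\lambda}\Big)|F||u| .
\]
We have $|\Delta w'|\lesssim r^{\sigma-3}$ and $(\lambda r)^{-2}\le r^{-\nu}$. By \eqref{J} and \eqref{Fu}, it follows that
\begin{equation}\label{diss}
\lambda\int_{r\ge4r_2}r^\sigma a|u|^2\le\sigma\lambda\int_{r\ge4r_2}r^{\sigma-1}|u|^2+C\mathcal E .
\end{equation}

We now prove a reverse inequality with a larger constant. Let $\eta>0$ be small. In normal coordinates $z$ centered at a point of $Z$, we have $g=g_0(z)+O(|z|^{k+1})$. Here $g_0$ is homogeneous of degree $k$ and positive for $z\ne0$. Let $X$ be the vector field on $S^2$ obtained by cutting off $z\cdot\pa_z$ to a small neighborhood of each point of $Z$. With $d=\dist(\omega,Z)$ we then have
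\[
0\le Xg\le(k+\eta)g,\qquad|X|+|\operatorname{div}X-2|\le C_\eta d .
\]
Write $X=\sum_jX^j\Omega_j$ with $|X^j|\le|X|$. Then $Xu=\sum_jX^jy_j-\frac12\chi_1(Xb)u$. Integration by parts on the sphere of radius $r\ge4r_2$ gives
\[
\int_{S^2}(\operatorname{div}X)|u|^2=\int_{S^2}\chi_1(Xb)|u|^2-2\re\int_{S^2}\bar u\sum_jX^jy_j .
\]
Since $d\lesssim r^{-\beta}b^{1/k}\lesssim r^{-\beta}(1+b)^{1/2}$, Young's inequality yields
\[
(2-\eta)\int_{S^2}|u|^2\le(k+2\eta)\int_{S^2}b|u|^2+C_\eta r^{-2\beta}\int_{S^2}(|u|^2+|y|^2).
\]
Recall that $b=ra/(k\beta)$. We fix $\eta$ so small that
\[
\frac{(2-\eta)k\beta}{k+2\eta}\ge2\beta-\frac\nu2=\sigma+\frac\nu2 .
\]
Multiply by $\lambda r^{\sigma-1}$ and integrate against $r^2dr$. Since $\lambda r^{\sigma-1-2\beta}=\lambda r^{-1-\nu}\lesssim V$, we get
\[
\Big(\sigma+\frac\nu2\Big)\lambda\int_{r\ge4r_2}r^{\sigma-1}|u|^2\le\lambda\int_{r\ge4r_2}r^\sigma a|u|^2+CY+C\mathcal E .
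\]
Together with \eqref{diss} and \eqref{J}, this gives $U\lesssim Y+\mathcal E$.

\textbf{Final step.}
Since $r_2\ge K$, we can fix $K$ so large that \eqref{loop} gives $Y+U\lesssim\mathcal F$. Finally $|\Omega u|\le|y|+|\phi||u|$. By \eqref{V}, the left side of the proposition is $\lesssim Y+U+J$ when $n\ge2k+1$.
\end{proof}

\subsection{Slowly growing sources}
From now on $R$ runs over $1,2,4,\dots$. We put
\[
D_1=B_2,\qquad D_R=\{R\le r<2R\}\quad(R\ge2),\qquad\Xi=R(\lambda+\lambda^{-1}).
\]

\begin{corollary}\label{cor}
Let $F\in\mathcal H^1$, $u=P_s^{-1}F$ and $0\le\sigma\le\beta$. Suppose that $\int_{D_R}V^{-1}|F|_*^2\le AR^\sigma$ for all $R$. Then, for all $R$,
\[
\int_{D_R}V|u|_*^2\lesssim A\,\Xi^{O(\nu+\sigma)} .
\]
\end{corollary}

\begin{proof}
Fix $R$ and put $R'=\Xi^l$. Here $l=l(\alpha,k)$ is large, and in particular $R'\ge\max\{4R,r_1\}$. Split $F=\chi(r/R')F+\zeta(r/R')F$, and write $u=u'+u''$ accordingly. Proposition \ref{prop:main} gives the claim for $u'$.

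By Proposition \ref{prop:basic},
\[
\int V|u''|^2\lesssim\int_{r\ge R'}V^{-1}|F|^2\lesssim A(R')^{-\beta}.
\]
On $B_{4R}$ we have $P_su''=0$, $\Xi^{-2}\lesssim V\lesssim\Xi$ and $\varpi\lesssim\Xi$. So \eqref{grad} gives
\[
\int_{D_R}V|u''|_*^2\lesssim\Xi^7\int V|u''|^2 .
\]
It suffices to take $l\ge7/\beta$.
\end{proof}

\section{Proof of global existence and energy decay}

\subsection{The linear estimate}
Let $\mathcal P=\pa_t^2-\Delta+a\pa_t$. Let $\mathcal C^j$ consist of the functions on $[0,\infty)\times\R^3$ with the following two properties. They vanish for $r>t+\varrho$. Their space-time derivatives of order at most $j$ are continuous in $t$ with values in $L^2$, and have polynomially growing norms. The Laplace transform $\hat f(s)=\int_0^\infty e^{-st}f\,dt$ of $f\in\mathcal C^j$ lies in $\mathcal H^j$.

For $F\in\mathcal C^2$, let $v=\mathcal GF$ be the solution of $\mathcal Pv=F$ with zero data. Energy estimates for $v$, $\pa_tv$ and $\pa_t^2v$, together with the equation, show that $v\in\mathcal C^3$. If $u\in\mathcal C^3$ and $p>2$, then $|u|^p\in\mathcal C^2$.

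For a function $h(x)$ we put
\begin{gather*}
\|h\|_R=R^{-3/2}\|h\|_{L^2(D_R)},\qquad\|h\|_{R,\infty}=\big\|\sup\nolimits_\omega|h(r\omega)|\big\|_R,\\
[h]_R=\|\Omega h\|_R+R^\beta\|h\|_R .
\end{gather*}
For a function $f(t,x)$ we put
\[
|f|_q(x)=\|f(\cdot,x)\|_{L^q(0,\infty)},\qquad[f]_{q,R}=\||\Omega f|_q\|_R+R^\beta\||f|_q\|_R .
\]
Below, $\Gamma$ runs over the three operators $1,\pa_t,S$. For $0<\iota\le\frac12$, define
\[
\|F\|_{\mathcal Y}=\sup_RR^{2+\delta\iota}\sum_\Gamma[\Gamma F]_{1,R}.
\]

\begin{lemma}\label{lem:freq}
Let $F\in\mathcal C^2$ with $\|F\|_{\mathcal Y}\le1$, and let $v=\mathcal GF$. For every $\eta>0$, and all $R$ and $\re s>0$,
\[
R\big([\widehat{\Gamma v}]_R+\|\widehat{\Gamma v}\|_{R,\infty}\big)+\|\hat v\|_{L^\infty(D_1)}+\|\Omega\hat v\|_{L^\infty(D_1)}\le C_\eta\,\Xi^\eta\,\frac{\min\{1,\lambda\}^\iota}{\lambda}.
\]
\end{lemma}

\begin{proof}
The function $Sv$ has zero data and satisfies $\mathcal PSv=(S+2)F-a_1\pa_tv$, where $a_1=a+x\cdot\nabla a$. Hence
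\[
P_s\hat v=\hat F,\qquad P_s\widehat{\pa_tv}=s\hat F,\qquad P_s\widehat{Sv}=\widehat{SF}+2\hat F-sa_1\hat v .
\]
We have $|\hat F|\le|F|_1$ and $|s\hat F|\le|F|_1+2|\pa_tF|_1$, and likewise for $\Omega F$. So each of the functions $H=\hat F,\ s\hat F,\ \widehat{SF}$ satisfies $[H]_R\lesssim R^{-2-\delta\iota}$. Also $\lambda+R^{-\delta}\ge\max\{\lambda,\lambda^{1-2\iota}R^{-2\delta\iota}\}$. Lemma \ref{lem:W} therefore gives
\[
\int_{D_R}V^{-1}|H|_*^2\lesssim\frac{R^{4+\nu}}{\lambda+R^{-\delta}}[H]_R^2\lesssim AR^\nu,\qquad A=\frac{\min\{1,\lambda\}^{2\iota}}{\lambda}.
\]
By Corollary \ref{cor},
\begin{equation}\label{Gv}
\int_{D_R}V|\widehat{\Gamma v}|_*^2\lesssim A\,\Xi^{O(\nu)}
\end{equation}
for $\Gamma=1$ and $\Gamma=\pa_t$.

For $r\ge1$ we have $a_1=(1-\alpha)a$, and for $r\le1$ we have $\lambda\lesssim V$. Lemma \ref{lem:W} thus shows that $V^{-1}|sa_1\hat v|_*^2\lesssim\jr^\nu V|\hat v|_*^2$. A second application of Corollary \ref{cor}, with $\sigma=O(\nu)$, gives \eqref{Gv} for $\Gamma=S$.

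By Lemma \ref{lem:W}, the left side of \eqref{Gv} is $\gtrsim\lambda R^{2-\nu}[\widehat{\Gamma v}]_R^2$. Taking $\nu$ small, we obtain the bound for $[\widehat{\Gamma v}]_R$.

Next let $h=\widehat{\Gamma v}$. The bounds above and interior elliptic regularity give $\|\Omega^2h\|_R\lesssim\Xi^C$ for a fixed $C$. On $S^2$ we have $\|h\|_{L^\infty}\lesssim\|h\|_{H^1}^{1-\nu}\|h\|_{H^2}^\nu$. H\"older's inequality in $r$ now gives the bound for $\|h\|_{R,\infty}$.

Finally let $h=\hat v$ or $h=\Omega_j\hat v$. The kernel $e^{-s|x|}/(4\pi|x|)$ is locally in $L^2$, uniformly in $s$. Represent $\chi(r/2)h$ by this kernel and use \eqref{grad}. We get
\[
\|h\|_{L^\infty(D_1)}\lesssim\|P_sh\|_{L^2(B_8)}+(1+\lambda)\|h\|_{L^2(B_8)}.
\]
Here $P_s\Omega\hat v=\Omega\hat F-s(\Omega a)\hat v$, and $\hat F$ and $\Omega\hat F$ are $O((1+\lambda)^{-1})$ in $L^2(B_8)$. So the claim follows from the bounds for $\Gamma=1$ and $\Gamma=\pa_t$.
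\end{proof}

For $\eta>0$ define
\begin{align*}
\|v\|_{\mathcal X_q}=\sup_RR^{1-\eta}\Big\{&\sum_\Gamma\big([\Gamma v]_{q,R}+\||\Gamma v|_q\|_{R,\infty}\big)\\
&+\sup_{D_R}|v|_q+\sup_{r\omega\in D_R}\big\||\Omega v|_q(r\,\cdot)\big\|_{L^2(S^2)}\Big\}.
\end{align*}

\begin{proposition}\label{prop:lin}
Let $q<\infty$, $1/q<\iota\le\frac12$ and $\eta>0$. Then $\|\mathcal GF\|_{\mathcal X_q}\lesssim\|F\|_{\mathcal Y}$ for all $F\in\mathcal C^2$.
\end{proposition}

\begin{proof}
We may assume $\|F\|_{\mathcal Y}=1$. Let $v=\mathcal GF$ and $s=s_0+i\tau$, and let $q'<2$ be the conjugate exponent of $q$. We use Lemma \ref{lem:freq} with an exponent $\eta'\le\eta$. Since $\lambda\ge|\tau|$, its right side is at most
\[
CR^\eta\min\{|\tau|^{-1+\iota-\eta'},|\tau|^{-1+\eta'}\}.
\]
This belongs to $L^{q'}(d\tau)$ when $\eta'$ is small, because $\iota>1/q$.

For each $x$, the Hausdorff--Young inequality gives $|e^{-s_0t}f|_q\lesssim\|\hat f(s_0+i\tau,x)\|_{L^{q'}(d\tau)}$. Since $q'\le2$, Minkowski's inequality allows us to take the norms $L^2_x$, $L^2_rL^\infty_\omega$ and $L^\infty_x$ inside the norm in $\tau$. Letting $s_0\to0$, we obtain the bound for the sum over $\Gamma$. We also obtain the bounds for the last two terms when $R=1$.

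For $R\ge2$ we use the identity
\[
f(t,x)=\int_1^2\Big(f-\frac{2-\rho}{\rho}Sf\Big)(\rho t,\rho x)\,d\rho .
\]
It implies $|f|_q(x)\le\int_1^2(|f|_q+|Sf|_q)(\rho x)\,d\rho$. Take $f=v$ and $f=\Omega_jv$, and note that $S\Omega=\Omega S$. This bounds the last two terms by the sum over $\Gamma$ on $D_R$ and $D_{2R}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (i) and of the lower bound in (iii)}
Let $p>2$ and $u\in\mathcal C^3$. We have
\[
\big|\Gamma|u|^p\big|\lesssim|u|^{p-1}|\Gamma u|,\qquad\big|\Omega\Gamma|u|^p\big|\lesssim|u|^{p-1}|\Omega\Gamma u|+|u|^{p-2}|\Omega u||\Gamma u| .
\]
Apply H\"older's inequality in $t$. In the last product, put $|\Omega u|_p$ in $L^\infty_rL^2_\omega$ and $|\Gamma u|_p$ in $L^2_rL^\infty_\omega$. This gives
\begin{equation}\label{nl}
[\Gamma|u|^p]_{1,R}\lesssim R^{-p(1-\eta)}\|u\|_{\mathcal X_p}^p .
\end{equation}
The condition $p>p_c$ means $p>2+\delta/p$. So we can choose $\iota\in(1/p,1/2)$ and $\eta>0$ with $p(1-\eta)\ge2+\delta\iota$. Then $\||u|^p\|_{\mathcal Y}\lesssim\|u\|_{\mathcal X_p}^p$.

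Define a sequence in $\mathcal C^3$ by
\[
u^{(0)}=\ep\chi(t)(u_0+tu_1),\qquad u^{(j+1)}=u^{(0)}+\mathcal G\big(|u^{(j)}|^p-\mathcal Pu^{(0)}\big).
\]
Proposition \ref{prop:lin} with $q=p$ and $q=2p$ gives
\[
\|u^{(j+1)}\|_{\mathcal X_p}+\|u^{(j+1)}\|_{\mathcal X_{2p}}\le C\ep+C\|u^{(j)}\|_{\mathcal X_p}^p .
\]
For small $\ep$, the sequence is therefore bounded in both norms.

Fix $T>0$. The bound in $\mathcal X_{2p}$ shows that $|u^{(j)}|^p$ and $\pa_t|u^{(j)}|^p$ are bounded in $L^2((0,T)\times\R^3)$. By energy estimates, $u^{(j+1)}$ is then bounded in $L^\infty(0,T;H^2)$, and so it is uniformly bounded. The nonlinearity is Lipschitz continuous on bounded sets. Hence the usual Picard argument gives convergence in $C([0,T];H^1)\cap C^1([0,T];L^2)$ to a bounded solution $u$.

Since $|u|^p\in C^1([0,T];L^2)$, this solution has the regularity stated in the theorem. Uniqueness in that class follows from Gronwall's inequality. As $T$ is arbitrary, (i) is proved.

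Now let $2<p<p_c$ and $T\ge\varrho$. We run the same iteration with $|u|^p$ replaced by $\chi(r/2T)|u|^p$. This does not change the equation for $t\le T$. By \eqref{nl}, the $\mathcal Y$ norm of the new nonlinearity is
\[
\lesssim T^{2+\delta\iota-p(1-\eta)}\|u\|_{\mathcal X_p}^p .
\]
So a solution exists on $[0,T]$ whenever $\ep^{p-1}T^{2+\delta\iota-p(1-\eta)}$ is small enough. Letting $\iota\downarrow1/p$ and $\eta\downarrow0$, we obtain the lower bound in (iii). \qed

\subsection{Proof of Theorem \ref{thm:lin} (ii)}
Let $u$ solve \eqref{LIN} and put $v=\zeta(t)u$. Then $\mathcal Pv$ is smooth and compactly supported. Let $T$ be large. Apply Lemma \ref{lem:freq} with $\iota=\frac12$ and $\re s=1/T$. By Plancherel's theorem,
\[
\int_0^{4T}\!\!\int_{D_R}(|v|^2+|\pa_tv|^2)\lesssim R^{1-2\beta+2\eta}\,T^{2\eta}.
\]
Only the shells with $R\lesssim T$ contribute. Hence
\begin{equation}\label{L2}
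\int_0^{4T}\big(\|u\|_{L^2}^2+\|\pa_tu\|_{L^2}^2\big)\,dt\lesssim T^{\delta+4\eta}.
\end{equation}
Take $0\le\psi\in C_0^\infty(\frac14,4)$ with $\psi=1$ on $[\frac12,2]$. Multiplying \eqref{LIN} by $\psi(t/T)u$ and using \eqref{L2}, we get
\begin{equation}\label{equi}
\Big|\int\psi(t/T)\big(\|\nabla u\|_{L^2}^2-\|\pa_tu\|_{L^2}^2\big)\,dt\Big|\lesssim T^{\delta-1+4\eta}.
\end{equation}
Since $E$ is nonincreasing,
\[
E(T)\le\frac2T\int_{T/2}^TE\,dt\lesssim T^{-2\beta+4\eta}.
\]
As $\eta$ is arbitrary, the proof is complete. \qed

\section{Proof of blow-up}
In this section we assume (B) and put $m=(N-1)/2$. The data are positive. We may assume $\ep\le1$, after absorbing a constant into the data.

\subsection{Test functions}

\begin{lemma}\label{lem:test}
Let $C_0\ge1$ and let $T$ be large. Let $1\le R\le T$ and $s=R^{-\delta}$, and let $\xi\in S^{N-1}$ satisfy $|\xi-\omega_0|\le T^{-\beta}$. There is a smooth function $h$ with $0\le h\le1$ such that
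\[
\Phi=e^{-s(t-\xi\cdot x)}h(x)
\]
solves $(\pa_t^2-\Delta-a\pa_t)\Phi=0$ for $r<4T$. Moreover $h(x)\ge c$ whenever $|x-l\omega_0|\le C_0R^{1-\beta}$ for some $l\in[R/2,3R]$. The constant $c>0$ does not depend on $T$, $R$ or $\xi$.
\end{lemma}

\begin{proof}
Put $a_T=\chi(r/4T)a$. Let $(\mathsf B_z)_{z\ge0}$ be a standard Brownian motion in $\R^N$. Define
\[
h(x)=\mathbb E\exp\Big(-\frac12\int_0^\infty a_T\big(x+z\xi+s^{-1/2}\mathsf B_z\big)\,dz\Big).
\]
By the Feynman--Kac formula and elliptic regularity, $h$ is a smooth solution of $(-\Delta-2s\,\xi\cdot\nabla+sa_T)h=0$. This is the equation required for $\Phi$. By Jensen's inequality, it remains to bound the expectation of the integral.

Put $\rho=l+z\ge R/2$, and write the argument of $a_T$ as $\rho\omega_0+D$. By (B),
\[
a_T(\rho\omega_0+D)\lesssim1_{\{\rho\le16T\}}\rho^{-\alpha-k}|D|^k+1_{\{|D|\ge\rho/2\}}+1_{\{\rho\le2\}}.
\]
We have $|D|\le\rho T^{-\beta}+D'$, where $D'=C_0R^{1-\beta}+R^{\delta/2}|\mathsf B_z|$. Since $R^{2-2\beta}=R^{1+\delta}$, we have $\mathbb E(D')^j\lesssim(R^\delta\rho)^{j/2}$ for each $j>0$.

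Fix $j>1/\beta$, and take $T$ so large that $T^{-\beta}\le\frac14$. By Chebyshev's inequality,
\[
\mathbb E\,a_T\lesssim1_{\{\rho\le16T\}}T^{-k\beta}\rho^{-\alpha}+R^{k\delta/2}\rho^{-\alpha-k/2}+(R^\delta/\rho)^{j/2}+1_{\{\rho\le2\}}.
\]
Now $k\beta=1-\alpha$, $\alpha+k/2>1$ and $k\delta/2=\alpha+k/2-1$. Hence each term has a bounded integral over $\rho\ge R/2$.
\end{proof}

\subsection{An inequality between scales}
For large $T$ put
\begin{gather*}
Q_T=\{T\le t\le2T,\ -\varrho\le t-r\le T^\delta,\ |\omega-\omega_0|\le2T^{-\beta}\},\\
M(T)=T^{mp-1-2m(1-\beta)}\iint_{Q_T}|u|^p .
\end{gather*}
We write $O(T^{-\infty})$ for a quantity that is $O(T^{-n})$ for every $n$, uniformly in $\ep$ and $u$.

\begin{proposition}\label{prop:scale}
Let $q>1$, and let $u$ be a weak solution on $[0,5T]$ with $T$ large. There is $C_1=C_1(N,p)$ such that $M(T)\le T^{C_1}$. Moreover, for a large constant $R_*$,
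\begin{equation}\label{scale}
\ep^p+\int_{R_*}^{T^{1/q}}R^\gamma M(R)^p\,\frac{dR}{R}\lesssim M(T)+O(T^{-\infty}).
\end{equation}
\end{proposition}

\begin{proof}
Take $\Psi=\chi(t/2T)^l$ in \eqref{weak}, with an integer $l\ge2p/(p-1)$. Then $|(\pa_t^2-a\pa_t)\Psi|\lesssim\Psi^{1/p}$. Young's inequality gives
\begin{equation}\label{apriori}
\int_0^{2T}\!\!\int|u|^p\lesssim T^{N+1}.
\end{equation}
This proves the first assertion.

Next let $1\le R\le T^{1/q}$, and let $s$, $\xi$ and $\Phi$ be as in Lemma \ref{lem:test}. Take $\Psi=\chi(t/T)\Phi$ in \eqref{weak}. Since $s\ge1/T$, we obtain
\begin{equation}\label{H}
\begin{split}
H(\xi)&:=\ep\int\big(u_1+(s+a)u_0\big)\Phi|_{t=0}+\int_0^T\!\!\int|u|^p\Phi\\
&\lesssim\frac1T\int_T^{2T}\!\!\int(s+a)|u|\,e^{-s(t-\xi\cdot x)} .
\end{split}
\end{equation}
We have $t-\xi\cdot x=t-r+\frac r2|\omega-\xi|^2$. On the part of the support of the last integrand that lies outside $Q_T$, this is $\gtrsim T^\delta$. Since $s\ge T^{-\delta/q}$, that part contributes $O(T^{-\infty})$ by \eqref{apriori}. On $Q_T$ we have $r\sim T$ and $a\lesssim1/T\le s$.

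Now average \eqref{H} over the cap $|\xi-\omega_0|\le T^{-\beta}$, whose measure is $\sim T^{-2m\beta}$. Since $\int_{S^{N-1}}e^{-sr|\omega-\xi|^2/2}d\xi\lesssim(sT)^{-m}$, we get
\[
s^m\inf_\xi H\lesssim sT^{2m\beta-m-1}\iint_{Q_T}|u|\,e^{-s(t-r)}+O(T^{-\infty}).
\]
For $0\le\sigma\le T^\delta+\varrho$, let $f(\sigma)$ be the mean of $T^m|u(t,(t+\varrho-\sigma)\omega)|$ over $T\le t\le2T$ and $|\omega-\omega_0|\le2T^{-\beta}$. Put $f=0$ for larger $\sigma$. The last inequality and Jensen's inequality give
\begin{equation}\label{f}
s^m\inf_\xi H\lesssim s\int_0^\infty f(\sigma)e^{-s\sigma}d\sigma+O(T^{-\infty}),\qquad\int_0^\infty f^p\,d\sigma\lesssim M(T).
\end{equation}

For $R=1$, Lemma \ref{lem:test} gives $h\ge c$ on the support of the data. Hence $H\gtrsim\ep$, and \eqref{f} yields $\ep^p\lesssim M(T)+O(T^{-\infty})$.

For $R_*\le R\le T^{1/q}$ we use the second term of $H$. The set $Q_R$ lies in $\{t\le T\}$. On $Q_R$ we have $h\ge c$ by Lemma \ref{lem:test}. We also have $t-\xi\cdot x\lesssim R^\delta=1/s$ there. Therefore
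\[
s^mH\gtrsim R^{-m\delta-mp+1+2m(1-\beta)}M(R)=R^{1-m(p-1)}M(R)=s^{1/p}R^{\gamma/p}M(R).
\]
Insert this into \eqref{f}, raise to the power $p$, and integrate against $s^{-2}ds$. By Minkowski's inequality,
\begin{align*}
\int_0^\infty\Big(s\int_0^\infty fe^{-s\sigma}d\sigma\Big)^p\frac{ds}{s^2}
&=\int_0^\infty\Big(\int_0^\infty f(\rho z)e^{-z}dz\Big)^pd\rho\\
&\le\Big(\int_0^\infty z^{-1/p}e^{-z}dz\Big)^p\int_0^\infty f^p\,d\sigma .
\end{align*}
Since $|ds|/s=\delta\,dR/R$, we arrive at \eqref{scale}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bu}}
Suppose that $\gamma\ge0$ and $T_\ep=\infty$. We first show that $M$ must grow faster than Proposition \ref{prop:scale} allows. Fix $q\in(1,p)$, and let $u$ be a weak solution on $[0,5T_*]$, where $T_*$ is arbitrarily large. All the constants below are independent of $u$ and $T_*$.

For $T$ beyond a threshold that depends on $\ep$, the error in \eqref{scale} is absorbed by the term $\ep^p$. Thus $M(T)\gtrsim\ep^p$. Using \eqref{scale} again, we get $M(T)\gtrsim\ep^{p^2}\log T$ beyond a second threshold.

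Take $T_0$ beyond these thresholds, and put
\begin{equation}\label{Tj}
T_{j+1}=(2T_j)^q,\qquad M_j=\inf_{T_j\le T\le T_*}M(T).
\end{equation}
As long as $T_{j+1}\le T_*$, restricting the integral in \eqref{scale} to $[T_j,2T_j]$ gives
\begin{equation}\label{rec}
M_{j+1}\ge cT_0^\gamma M_j^p .
\end{equation}
We can fix $T_0$ so large that $c^{1/(p-1)}M_0\ge2$. Then $c^{1/(p-1)}M_j\ge2^{p^j}$. On the other hand, $\log M_j\le C_1\log T_j\lesssim q^j$. Since $q<p$, this is impossible for large $j$. Hence $T_\ep<\infty$.

Now let $\gamma>0$ and $0<\eta<1$. Put
\[
T_0=\ep^{-(1+\eta)p(p-1)/\gamma},\qquad T_*=\ep^{-(1+3\eta)p(p-1)/\gamma}.
\]
Suppose that a weak solution exists on $[0,5T_*]$. For fixed $q>1$ and small $\ep$, the error in \eqref{scale} is again absorbed by $\ep^p$ for all $T\ge T_0$. So $M_0\gtrsim\ep^p$, and \eqref{rec} holds for the sequence \eqref{Tj}.

The numbers $\tilde M_j=(cT_0^\gamma)^{1/(p-1)}M_j$ satisfy $\tilde M_{j+1}\ge\tilde M_j^p$. For small $\ep$ they also satisfy $\tilde M_0\ge\ep^{-\eta}$. As long as $T_j\le T_*$, it follows that
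\[
\ep^{-\eta p^j}\le\tilde M_j\le\ep^{-C_2},
\]
where $C_2$ does not depend on $j$ or $q$. Choose $j$ with $\eta p^j>C_2$. Then choose $q>1$ with $q^j(1+\eta)<1+2\eta$. For small $\ep$ we have $T_j\le T_*$, which is a contradiction. Thus $T_\ep\le5T_*$, and $\eta$ is arbitrary. \qed

Assumption (A) implies (B) with any $\omega_0\in Z$. For $N=3$ we have $\gamma=\delta+2p-p^2$. Hence Theorem \ref{thm:main} (ii) and the upper bound in (iii) follow, and Theorem \ref{thm:main} is proved.

\subsection{Proof of Theorem \ref{thm:lin} (i)}
Let $u$ solve \eqref{LIN}. Then $\pa_tu$ solves the same equation with data $(u_1,\Delta u_0-au_1)$. Take $R=s=1$ in Lemma \ref{lem:test}, and put $\Phi_0=\Phi|_{t=0}$. Then $\Delta\Phi_0=(1+a)\Phi_0$ on the support of the data. So the data term of \eqref{H} for $\pa_tu$ equals
\[
\int\big(\Delta u_0-au_1+(1+a)u_1\big)\Phi_0=\int\big(u_1+(1+a)u_0\big)\Phi_0\gtrsim1 .
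\]
The derivation of \eqref{f} applies to $\pa_tu$, without the nonlinear term and with $p=2$. The energy inequality takes the place of \eqref{apriori}. We obtain
\[
1\lesssim T^{2m\beta-1}\int_T^{2T}\|\pa_tu\|_{L^2}^2\,dt\le2T^{(N-1)\beta}E(T)
\]
for large $T$, as claimed.

Under (A), the first of these inequalities and \eqref{equi} give $\int_{T/4}^{4T}\|\nabla u\|_{L^2}^2\,dt\gtrsim T^\delta$. This proves the assertion in Remark \ref{rem:diff}. \qed

\begin{thebibliography}{99}

\bibitem{AMW1} E.~Adamson, J.~Metcalfe, C.~Wang, \emph{The Strauss conjecture for the wave equation with scattering damping}, arXiv:2610.14614.

\bibitem{AMW2} E.~Adamson, J.~Metcalfe, C.~Wang, \emph{The Strauss conjecture for the wave equation with critical damping}, arXiv:2610.14610.

\bibitem{BZ} N.~Burq, M.~Zworski, \emph{Bouncing ball modes and quantum chaos}, SIAM Rev. \textbf{47} (2005), 43--49.

\bibitem{DR} M.~Dafermos, I.~Rodnianski, \emph{A new physical-space approach to decay for the wave equation with applications to black hole spacetimes}, XVIth International Congress on Mathematical Physics, World Scientific, 2010, 421--432.

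\bibitem{DK} S.~Denisov, S.~Kupin, \emph{It\^o diffusions, modified capacity, and harmonic measure. Applications to Schr\"odinger operators}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012).

\bibitem{GLS} V.~Georgiev, H.~Lindblad, C.~D.~Sogge, \emph{Weighted Strichartz estimates and global existence for semilinear wave equations}, Amer. J. Math. \textbf{119} (1997), 1291--1319.

\bibitem{HMSSZ} K.~Hidano, J.~Metcalfe, H.~F.~Smith, C.~D.~Sogge, Y.~Zhou, \emph{On abstract Strichartz estimates and the Strauss conjecture for nontrapping obstacles}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2789--2809.

\bibitem{IS} M.~Ikeda, M.~Sobajima, \emph{Life-span of blowup solutions to semilinear wave equation with space-dependent critical damping}, arXiv:1709.04401.

\bibitem{ISW} M.~Ikeda, M.~Sobajima, K.~Wakasa, \emph{Blow-up phenomena of semilinear wave equations and their weakly coupled systems}, J. Differential Equations \textbf{267} (2019), 5165--5201.

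\bibitem{ITW} M.~Ikeda, Z.~Tu, C.~Wang, \emph{Blow-up of damped semilinear wave equation with short range potential and critical power nonlinearity}, arXiv:2610.25668.

\bibitem{ITY09} R.~Ikehata, G.~Todorova, B.~Yordanov, \emph{Critical exponent for semilinear wave equations with space-dependent potential}, Funkcial. Ekvac. \textbf{52} (2009), 411--435.

\bibitem{ITY13} R.~Ikehata, G.~Todorova, B.~Yordanov, \emph{Optimal decay rate of the energy for wave equations with critical potential}, J. Math. Soc. Japan \textbf{65} (2013), 183--236.

\bibitem{John} F.~John, \emph{Blow-up of solutions of nonlinear wave equations in three space dimensions}, Manuscripta Math. \textbf{28} (1979), 235--268.

\bibitem{LLTW} N.-A.~Lai, M.~Liu, Z.~Tu, C.~Wang, \emph{Lifespan estimates for semilinear wave equations with space dependent damping and potential}, arXiv:2102.10257.

\bibitem{LT} N.-A.~Lai, Z.~Tu, \emph{Strauss exponent for semilinear wave equations with scattering space dependent damping}, arXiv:1905.09445.

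\bibitem{LL} M.~L\'eautaud, N.~Lerner, \emph{Energy decay for a locally undamped wave equation}, arXiv:1411.7271.

\bibitem{Mo} K.~Mochizuki, \emph{Scattering theory for wave equations with dissipative terms}, Publ. Res. Inst. Math. Sci. \textbf{12} (1976), 383--390.

\bibitem{NST} Y.~Nishii, H.~Sunagawa, H.~Terashita, \emph{Energy decay for small solutions to semilinear wave equations with weakly dissipative structure}, arXiv:2002.09639.

\bibitem{So} M.~Sobajima, \emph{On global existence for semilinear wave equations with space-dependent critical damping}, J. Math. Soc. Japan \textbf{75} (2023), 603--627.

\bibitem{SW} M.~Sobajima, Y.~Wakasugi, \emph{Asymptotic expansion of solutions to the wave equation with space-dependent damping}, arXiv:2203.06360.

\bibitem{TY} G.~Todorova, B.~Yordanov, \emph{Weighted $L^2$-estimates for dissipative wave equations with variable coefficients}, J. Differential Equations \textbf{246} (2009), 4497--4518.

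\bibitem{Wa} Y.~Wakasugi, \emph{On diffusion phenomena for the linear wave equation with space-dependent damping}, J. Hyperbolic Differ. Equ. \textbf{11} (2014), 795--819.

\bibitem{YZ} B.~Yordanov, Q.~S.~Zhang, \emph{Finite time blow up for critical wave equations in high dimensions}, J. Funct. Anal. \textbf{231} (2006), 361--374.

\end{thebibliography}

\end{document}
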